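# A hexagon proof of Pieters' bounds for the square of the Kähler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pieters proved that the square of the bounded Kähler class of $\mathrm{PU}(2,1)$ has Gromov norm between $2\pi^2/9$ and $\pi^2$. We give a short elementary proof that stays inside the ball. The lower bound comes from joining an edge to a hexagon so that each of the six resulting tetrahedra has a mirror symmetry. The same argument bounds the norm in ordinary continuous cohomology.

## 1. Statement and context

Let $B\subset\mathbb C^2$ be the open unit ball with the complex hyperbolic metric of holomorphic curvature $-1$. Let $\Phi$ be its Kähler form, $o$ the origin, and $G=\mathrm{PU}(2,1)$. Write $c(p,q,r)$ for the integral of $\Phi$ over a geodesic triangle with vertices $p,q,r$. The Kähler class $\kappa\in H^2_{cb}(G;\mathbb R)$ is represented by
$$c_\Phi(g_0,g_1,g_2)=c(g_0o,g_1o,g_2o).$$
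The Gromov norm of its square is
$$\|\kappa^2\|_{cb}=\inf_\beta\|c_\Phi\cup c_\Phi+\delta\beta\|_\infty ,$$
where $\delta$ is the homogeneous coboundary and $\beta$ runs over the bounded continuous $G$-invariant functions $G^4\to\mathbb R$. Allowing unbounded $\beta$ as well gives the norm $\|\kappa^2\|_c$ in ordinary continuous cohomology.

**Theorem.**
$$\frac29\pi^2\le\|\kappa^2\|_c\le\|\kappa^2\|_{cb}\le\pi^2 .$$

**Previous work.** The bounds on $\|\kappa^2\|_{cb}$ are the main theorem of Pieters [P, Theorem 1]. I know of no other proof and of no better lower bound. The upper bound is immediate from the classical inequality $|c|\le\pi$ of Domic and Toledo [DT].

Pieters proves the lower bound with ideal simplices. Boundary cochains are defined only almost everywhere, so she first passes to discrete groups, following Bucher and Monod [BM]. This step uses amenable resolutions and the isometry of restriction to a lattice [M, Theorem 7.5.3 and Proposition 8.6.2]. She then reduces the 120-term alternation of $c\cup c$, computes nine Cartan invariants, and proves two coboundary identities with five explicit matrices.

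**What is new.** The constants are Pieters', and the contribution is the proof.

- All vertices lie inside $B$, so cochains can be evaluated on them directly. No boundary theory, amenability, lattice or theorem on bounded cohomology is needed.
- The computation reduces to one angle and a visible symmetry of one $4\times4$ Gram matrix.
- The cochain $\beta$ need not be bounded. We therefore get the lower bound directly for the a priori smaller norm $\|\kappa^2\|_c$, which is the one that determines simplicial volume.

The only geometric input beyond the ball model is the classical formula for the Kähler area of a triangle, which is rederived in the appendix.

**Borrowed ideas.** As in [P], we test the cocycle on a finite chain on which invariant coboundaries vanish. Pieters also uses a simplex with vertices on two orthogonal complex lines, and her closing remark records an ideal one with value $2\pi^2/9$. Cancelling faces by reflections goes back to Gromov and Thurston in real hyperbolic space [G, T].

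## 2. The cocycle

Give $\mathbb C^3$ the Hermitian form $\langle v,w\rangle=v_3\bar w_3-v_1\bar w_1-v_2\bar w_2$, and lift $p\in B$ to $\hat p=(p_1,p_2,1)$. The stabilizer of $o$ in $G$ is $\mathrm U(2)$. Complex conjugation normalizes $G$, and together they generate $\mathrm{Isom}(B)$.

For $p,q\in B$ the number $\langle\hat p,\hat q\rangle$ has positive real part. Put
$$a(p,q)=2\arg\langle\hat p,\hat q\rangle\in(-\pi,\pi).$$
The function $a$ is antisymmetric and $\mathrm U(2)$-invariant, and it changes sign under complex conjugation. The classical area formula (see [DT, CØ] or the appendix) says that $c=\delta a$:
$$c(p,q,r)=a(p,q)+a(q,r)+a(r,p).\tag{1}$$
By the Leibniz rule, $c\cup c=\delta(a\cup c)$.

Let $\operatorname{Alt}$ denote the signed average over all permutations of the variables. It commutes with $\delta$ and does not increase sup norms. Writing $a_{ij}=a(p_i,p_j)$, we have
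$$(a\cup c)(p_0,p_1,p_2,p_3)=a_{01}a_{12}+a_{01}a_{23}+a_{01}a_{31}.$$
The first term is symmetric in $p_0,p_2$ and the last is symmetric in $p_0,p_3$, so alternation kills both. Hence
$$\operatorname{Alt}(a\cup c)(p_0,p_1,p_2,p_3)=\tfrac13\,(a_{01}a_{23}-a_{02}a_{13}+a_{03}a_{12}).\tag{2}$$

## 3. An edge and a hexagon

Fix $0<t<1$, and put $\zeta=e^{i\pi/3}$ and $\lambda=1-t\zeta$. Since $|\lambda|^2=1-t+t^2$, we have $t<|\lambda|<1$. Choose $z\in\mathbb C$ and $s>0$ with
$$1-z^2=1/\lambda,\qquad 1-s^2=|\lambda|^2(1-|z|^2).$$
The first equation gives $|z|^2=t/|\lambda|\in(t,1)$. The second then gives $|z|^2<s^2<1$, and so $t<s<1$. Thus the following points, with $j\in\mathbb Z/6$, all lie in $B$:
$$x_0=(z,0),\qquad x_1=(\bar z,0),\qquad
y_j=\begin{cases}(0,\;s\,\zeta^j)& j\text{ even},\\ (0,\;(t/s)\,\zeta^j)& j\text{ odd}.\end{cases}$$
They satisfy
$$\langle\hat x_0,\hat x_1\rangle=1/\lambda,\qquad \langle\hat y_j,\hat y_{j+1}\rangle=\bar\lambda,\qquad \langle\hat x_i,\hat y_j\rangle=1.\tag{3}$$

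Let $T_j=(x_0,x_1,y_j,y_{j+1})$ and $\theta=2\arg\bar\lambda$. By (3), $a(x_0,x_1)=a(y_j,y_{j+1})=\theta$ and $a(x_i,y_j)=0$. So (2) gives
$$\operatorname{Alt}(a\cup c)(T_j)=\theta^2/3\qquad\text{for every }j.\tag{4}$$

**Lemma.** For each $j$, some isometry of $B$ exchanges two vertices of $T_j$ and fixes the other two.

*Proof.* The rotation $\operatorname{diag}(1,\zeta^2)$ and complex conjugation both preserve $\{x_0,x_1\}$. They send $y_j$ to $y_{j+2}$ and to $y_{-j}$ respectively. So the six vertex sets are congruent, and it suffices to treat $T_0$.

The vectors $(v_1,v_2,v_3,v_4)=(\lambda\hat x_0,\hat y_0,\hat x_1,\hat y_1)$ span $\mathbb C^3$. By (3) and the choice of $s$, their Gram matrix is
$$\big(\langle v_i,v_k\rangle\big)=
\begin{pmatrix}
1-s^2&\lambda&1&\lambda\\
\bar\lambda&1-s^2&1&\bar\lambda\\
1&1&1-|z|^2&1\\
\bar\lambda&\lambda&1&1-t^2/s^2
\end{pmatrix}.$$
Applying the transposition $\tau=(1\,2)$ to its rows and columns gives its complex conjugate. Define
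$$S\Big(\sum\mu_iv_i\Big)=\sum\bar\mu_i\,v_{\tau(i)} .$$
This is well defined: if $\sum\mu_iv_i=0$, then the right side is orthogonal to every $v_{\tau(k)}$, so it vanishes by nondegeneracy. The map $S$ is antilinear and satisfies $\langle Sv,Sw\rangle=\overline{\langle v,w\rangle}$. It therefore induces an isometry of $B$, which exchanges $x_0,y_0$ and fixes $x_1,y_1$. ∎

## 4. Proof of the theorem

**Upper bound.** Move one vertex of a triangle to $o$ by an element of $G$. Since $c(o,q,r)=a(q,r)$ by (1), we get $|c|<\pi$. Hence $\|\kappa^2\|_{cb}\le\pi^2$. The inequality $\|\kappa^2\|_c\le\|\kappa^2\|_{cb}$ holds by definition.

**Lower bound.** Let $\beta:G^4\to\mathbb R$ be continuous and $G$-invariant, and put $N=\|c_\Phi\cup c_\Phi+\delta\beta\|_\infty$. Average over the compact group $\mathrm U(2)$ with its Haar probability measure:
$$b(g_0o,\dots,g_3o)=\int_{\mathrm U(2)^4}\beta(g_0k_0,\dots,g_3k_3)\,dk .$$
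This defines a $G$-invariant function on $B^4$. Such averaging commutes with $\delta$ and turns $c_\Phi\cup c_\Phi$ into $c\cup c$, so $|c\cup c+\delta b|\le N$ everywhere.

The cocycle $c\cup c$ is invariant under complex conjugation of $B$. We may therefore also average $b$ over complex conjugation without affecting this bound. Then $b$ is invariant under all of $\mathrm{Isom}(B)$.

Now put
$$u=\operatorname{Alt}(a\cup c+b).$$
This cochain is alternating and $\mathrm U(2)$-invariant, and
$$|\delta u|=|\operatorname{Alt}(c\cup c+\delta b)|\le N .$$
By the Lemma, $(\operatorname{Alt}b)(T_j)$ equals its own negative and so vanishes. Thus (4) gives $u(T_j)=\theta^2/3$ for all $j$.

Write $u_{ij}=u(x_0,x_1,y_i,y_j)$, and cut the hexagon into the four triangles $(y_0,y_j,y_{j+1})$, $1\le j\le4$. The rotation $\operatorname{diag}(\bar z/z,1)$ sends $x_0$ to $x_1$ and fixes every $y_j$. So in the following coboundary the two terms that omit $x_0$ or $x_1$ cancel, leaving
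$$\delta u(x_0,x_1,y_0,y_j,y_{j+1})=u_{j,j+1}-u_{0,j+1}+u_{0,j}.$$
Sum over $j=1,\dots,4$. The last two terms telescope to $u_{01}-u_{05}=u_{01}+u_{50}$. Therefore
$$4N\ \ge\ \sum_{j=0}^{5}u(T_j)\ =\ 2\theta^2 .$$

Finally let $t\to1$. Then $\bar\lambda\to1-\bar\zeta=\zeta$, so $\theta\to2\pi/3$ and
$$N\ \ge\ \frac12\Big(\frac{2\pi}{3}\Big)^2=\frac29\pi^2 .$$
Since $\beta$ was arbitrary, $\|\kappa^2\|_c\ge 2\pi^2/9$. ∎

## 5. Simplicial volume

Let $M$ be a closed oriented manifold locally isometric to $B$. Bucher-Karlsson's form of the proportionality principle [B] states that its simplicial volume is $\|M\|=\operatorname{Vol}(M)/\|\omega\|_c$, where $\omega\in H^4_c(G;\mathbb R)$ is the class of the volume form. The volume form is $\frac12\Phi\wedge\Phi$, so $\omega=\frac12\kappa^2$. The theorem thus recovers [P, Theorem 2]:
$$\frac{2}{\pi^2}\operatorname{Vol}(M)\le\|M\|\le\frac{9}{\pi^2}\operatorname{Vol}(M).$$
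Hirzebruch proportionality gives $\operatorname{Vol}(M)=\frac83\pi^2\chi(M)$, so this reads $\frac{16}{3}\chi(M)\le\|M\|\le24\chi(M)$.

## Appendix: the classical formula (1)

In the ball model, $\Phi=d\eta$ with
$$\eta=\frac{2\operatorname{Im}(\bar p_1\,dp_1+\bar p_2\,dp_2)}{1-|p|^2}.$$
If $v=\mu\hat\gamma$ is a lift of a path $\gamma$ in $B$, with $\mu$ a nonvanishing scalar function, then differentiation gives
$$\eta(\gamma')=2(\arg\mu)'-\frac{2\operatorname{Im}\langle v',v\rangle}{\langle v,v\rangle}.$$
Put $h=\langle\hat p,\hat q\rangle$. Since $\langle\hat p,h\hat q\rangle>0$, the straight segment from $\hat p$ to $h\hat q$ is a lift of the geodesic $[p,q]$. Along it $\langle v',v\rangle$ is real, and $\mu$ runs linearly from $1$ to $h$. Hence $\int_{[p,q]}\eta=2\arg h=a(p,q)$, and Stokes' theorem gives (1).
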